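# Feasible response functions in time-shared queues: characterization and synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheduler that does not know job sizes can still favour some sizes over others, by acting on the service that each job has received. In the M/G/1 queue, the outcome is summarized by the response function, the mean response time as a function of job size. In 1971, Kleinrock, Muntz and Hsu found necessary conditions on this function, which left open the problem of deciding which functions occur. This paper gives a necessary and sufficient condition for every service time distribution with a finite second moment. The condition consists of monotonicity, the conservation law, and one explicit linear inequality for each finite union of intervals. Every function satisfying it is attained exactly, and an algorithm approximates it by mixtures of priority rules at a guaranteed rate. The results extend to several job classes. An example shows that no bound on the number of intervals is possible, even for exponential service times.

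## 1 Introduction

In this paper, we determine the response functions of the M/G/1 queue under preemptive, work-conserving disciplines that do not know the job sizes. We also show how to pass from a prescribed response function to a discipline.

The classic theory of time-sharing starts from a discipline and computes the mean response time $T(x)$ of a job of size $x$, see [8, Chapter 4]. A designer faces the inverse problem: given a function $T$, is there a discipline that produces it? Kleinrock, Muntz and Hsu [9] showed that $T$ must satisfy a monotonicity property, a conservation law and two pointwise bounds. Kleinrock and Nilsson [10] later studied optimization subject to these constraints. The constraints are only necessary, and to our knowledge no necessary and sufficient condition has been given.

For finite-dimensional performance measures, the corresponding theory is well developed. Coffman and Mitrani [5] described the attainable mean response times of finitely many exponential classes. Tsoucas [13] treated Klimov's model, and Bertsimas and Niño-Mora [2] placed such results in a general framework of conservation laws. There the attainable set is a polytope whose vertices are priority rules. In the present problem, a job passes through a continuum of ages and may be interrupted at any of them.

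For general service times, the closest work concerns the minimization of a single cost by the Gittins index, see [6, 1]. Scully, Harchol-Balter and Scheller-Wolf [12] computed the response functions of age-based priority rules. Scully and Harchol-Balter [11] proved optimality of the index by writing the cost as an integral of so-called relevant work. We use the ideas of relevant work and of such an integral representation, and we prove the versions that we need.

Our first main contribution is the characterization in Theorem 4.2. It requires no density and no assumption on the hazard rate. Our second main contribution is the synthesis in Theorem 5.2, which gives explicit approximating disciplines and a limit that attains the prescribed function exactly.

The paper is organized as follows. Section 2 fixes notation and recalls the classic constraints, and Section 3 defines disciplines and response functions. Sections 4 and 5 contain the characterization and the synthesis. Section 6 treats a numerical example, and Section 7 concludes. The proofs are collected in Appendix A.

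## 2 Preliminaries

Subsection 2.1 introduces the queue, and Subsection 2.2 lists the known constraints.

### 2.1 The M/G/1 queue

Jobs arrive according to a Poisson process of rate $\lambda$ at a server of unit speed. Their sizes are independent copies of a random variable $S>0$. Throughout,
$$\lambda\mathbb E[S]<1,\qquad \mathbb E[S^2]<\infty.$$
Let $b\in(0,\infty]$ be the essential supremum of $S$, and put
$$\bar F(y)=\mathbb P(S\ge y),\qquad m(v)=\int_0^v\bar F(y)\,dy,\qquad M(v)=\int_0^v y\bar F(y)\,dy,\qquad \sigma(v)=\frac1{1-\lambda m(v)}.$$
Thus $m(b)=\mathbb E[S]$ and $M(b)=\mathbb E[S^2]/2$. We write $\sigma=\sigma(b)$ and $\Theta=\sigma M(b)$.

The length $B$ of a busy period and the number $N$ of jobs in it are the same for all work-conserving disciplines. It is standard that $\mathbb E[N]=\sigma$ and that $B$ and $N$ have finite second moments.

### 2.2 The classic constraints

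In this notation, the constraints of [9] state that $T(x)-x$ is non-decreasing, that
$$\int_0^b\bar F(y)T(y)\,dy=\Theta,\tag{2.1}$$
and that
$$x+\lambda\sigma(x)M(x)\le T(x)\le\sigma(x)(x+\lambda\Theta).\tag{2.2}$$
The right-hand side of (2.2) is at most
$$T^+(x)=\sigma\cdot(x+\lambda\Theta),$$
and $\int_0^b\bar F\,T^+\,dy<\infty$.

## 3 Setup

Subsection 3.1 specifies the disciplines, and Subsection 3.2 defines their response functions. A discipline starts afresh in each busy period, so it suffices to describe one such period.

### 3.1 Probabilistic model

The *input* $\omega$ consists of the arrival times $0=t_1<t_2<\cdots$ and the sizes $x_1,x_2,\dots$. It determines
$$N=\min\{n:t_{n+1}>x_1+\dots+x_n\},\qquad B=x_1+\dots+x_N.$$
Let $\mathcal A$ be the space of sequences $a=(a_i)_{i\ge1}$ of non-decreasing, $1$-Lipschitz functions on $[0,\infty)$ that vanish at zero. It is compact and metrizable under locally uniform convergence of each coordinate.

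We call $a_i(t)$ the *age* of job $i$, meaning the service it has received by time $t$. A *schedule* for $\omega$ is an element $a\in\mathcal A$ such that, for all $i$ and $t$,
$$a_i(t)=0\ \text{ if } t\le t_i\text{ or }i>N,\qquad a_i(t)\le x_i,\qquad \sum_{i\le N}a_i(t)=t\wedge B.\tag{3.1}$$
Write $a^t$ for the restriction of $a$ to $[0,t]$.

**Definition 3.1.** *A discipline is a joint law of the input and a schedule for it, with the following properties.*

*(D1) For each $t$, the input after time $t$ is independent of the pair formed by $a^t$ and the input up to time $t$.*

*(D2) For all $i$, $t$ and $z\in(0,b)$, conditionally on $\{a_i(t)<z\le x_i\}$, the size $x_i$ has the law of $S$ given $S\ge z$ and is independent of the pair formed by $a^t$ and the rest of the input.*

In words, the scheduler does not foresee arrivals, and it learns about a size only by serving the job. Every rule that acts on the observed history and on independent random numbers defines a discipline, and the server may be shared. A mixture of disciplines, obtained by drawing one at the start of the busy period, is again a discipline.

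**Example 3.2.** Take a grid $0=g_0<g_1<\dots<g_n=b$, and attach a number $G_l$ to each *cell* $[g_l,g_{l+1})$. The associated *multilevel rule* serves, preemptively, a job whose age lies in a cell with the largest number among the jobs present. Ties go to the earliest arrival.

### 3.2 Response functions

For $i\le N$ and $z\le x_i$, job $i$ needs the time
$$\tau_i(z)=\int_{t_i}^\infty 1_{(a_i(t)<z)}\,dt$$
to reach age $z$. The *response function* of a discipline is
$$T(z)=\frac1{\sigma\bar F(z)}\,\mathbb E\Big[\sum_{i\le N}1_{(x_i\ge z)}\tau_i(z)\Big],\qquad 0\le z<b.$$
It is finite, since the sum is at most $NB$. The response function of a mixture is the corresponding convex combination. We call a function on $[0,b)$ *feasible* if it is the response function of some discipline.

**Lemma 3.3.** *A response function is left-continuous, $T(0)=0$, and $T(x)-x$ is non-decreasing. Moreover, for measurable $f\ge0$,*
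$$\mathbb E\Big[\sum_{i\le N}f(x_i)1_{(x_i\ge z)}\tau_i(z)\Big]=\sigma\,T(z)\,\mathbb E\big[f(S)1_{(S\ge z)}\big],\tag{3.2}$$
$$\mathbb E\Big[\sum_{i\le N}f(x_i)\tau_i(x_i)\Big]=\sigma\,\mathbb E[f(S)T(S)],\tag{3.3}$$
*where $T(b)=T(b-)$.*

*Proof.* See Appendix A. ∎

By (3.3) and the renewal-reward theorem, $T(x)$ is the steady-state mean response time of a job of size $x$.

## 4 Characterization

Subsection 4.1 states the criterion, and Subsection 4.2 simplifies it for convex functions.

### 4.1 General results

An *admissible set of order $k\ge0$* is a set of ages
$$A=\bigcup_{j=0}^k[u_j,v_j),\qquad 0=u_0\le v_0<u_1<v_1<\dots<u_k<v_k\le b.$$
The initial interval may be empty. For such a set, put $\sigma_A=\sigma(v_0)$ and
$$L_A(T)=\sum_{j=0}^k\int_{u_j}^{v_j}\bar F(y)\big(T(y)-T(u_j)\big)\,dy,\qquad M_A=\sum_{j=0}^k\int_{u_j}^{v_j}\bar F(y)(y-u_j)\,dy.$$
The quantity $L_A(T)$ measures the work needed to move all jobs out of $A$, which is the relevant work of [11, 12]. For a multilevel rule, let $A(r)$ be the union of the cells with $G_l>r$. Merging adjacent cells shows that $A(r)$ is admissible.

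**Proposition 4.1.** *Every response function satisfies $L_A(T)\ge\sigma_AM_A$ for every admissible $A$. Equality holds if $A=[0,b)$. For a multilevel rule, it also holds if $A=A(r)$ for some $r$.*

*Proof.* See Appendix A. ∎

There are no further constraints.

**Theorem 4.2.** *A function $T:[0,b)\to[0,\infty)$ is feasible if and only if*

*(i) $T$ is non-decreasing and left-continuous, with $T(0)=0$;*

*(ii) $T$ satisfies the conservation law (2.1);*

*(iii) $L_A(T)\ge\sigma_AM_A$ for every admissible $A$, that is,*
$$\sum_{j=0}^k\int_{u_j}^{v_j}\bar F(y)\Big(T(y)-T(u_j)-\frac{y-u_j}{1-\lambda\mathbb E[S\wedge v_0]}\Big)dy\ \ge\ 0.\tag{4.1}$$

*Proof.* Necessity follows from Lemma 3.3 and Proposition 4.1. Sufficiency follows from Theorem 5.2 below. ∎

The proof of sufficiency uses that the classic upper bound is a consequence of these conditions.

**Lemma 4.3.** *If $T$ satisfies (i)–(iii), then $T(x)\le\sigma(x)(x+\lambda\Theta)\le T^+(x)$ for all $x<b$.*

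*Proof.* See Appendix A. ∎

### 4.2 Convex response functions

Suppose that each further unit of service is to take longer on average than the previous one. Then the sets of order zero suffice.

**Corollary 4.4.** *A convex, non-decreasing function $T$ with $T(0)=0$ is feasible if and only if*
$$\int_0^v\bar F(y)T(y)\,dy\ge\sigma(v)M(v),\qquad 0<v\le b,$$
*with equality at $v=b$.*

*Proof.* See Appendix A. ∎

## 5 Synthesis

Subsection 5.1 constructs a discipline with a prescribed response function. Subsection 5.2 extends the results to several classes.

### 5.1 General results

Let $c$ be a measurable function on $[0,b)$ with $1\le c\le\bar c<\infty$, and let $0=g_0<\dots<g_n=b$ be a grid with $n\ge2$. The *index rule* for $c$ and this grid is the multilevel rule with
$$G_l=\max_{l<k\le n}\ \frac{\int_{g_l}^{g_k}c\,\bar F\,dy}{\int_{g_l}^{g_k}\bar F\,dy}.\tag{5.1}$$
This is a Gittins index with stopping restricted to the grid. Define the *error* of the grid by
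$$\Delta=T^+(g_{n-1})\max_{l\le n-2}(g_{l+1}-g_l)+\int_{g_{n-1}}^b\bar F\,T^+\,dy.$$
It can be made arbitrarily small, by first choosing $g_{n-1}$ and then refining the grid below it.

**Lemma 5.1.** *Let $T'$ be the response function of the index rule. For every function $T$ satisfying (i)–(iii),*
$$\int_0^bc\,\bar F\,(T'-T)\,dy\le2\bar c\,\Delta.$$

*Proof.* See Appendix A. ∎

The function $T$ in the lemma is not assumed to be feasible. We may therefore correct the deviation from $T$ step by step, as in Blackwell's approachability argument [4].

> **Algorithm 1.** Synthesis of a prescribed response function.
>
> *Input:* A function $T$ satisfying (i)–(iii).
>
> For $n=0,1,2,\dots$:
>
> 1. Put $D_n=\sum_{k=1}^n(T_k-T)$ and $c=n+1+D_n/T^+$.
> 2. Choose a grid with error $\Delta\le\Theta/(4n+2)$.
> 3. Let $\pi_{n+1}$ be the index rule for $c$ and this grid, and let $T_{n+1}$ be its response function.
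>
> *Output:* For each $n\ge1$, the uniform mixture $Q_n$ of $\pi_1,\dots,\pi_n$.

By Lemma 4.3, the functions $T$ and $T_k$ lie between $0$ and $T^+$, so that $1\le c\le2n+1$ in step 1. Formulas for the response functions in step 3 are available in [12].

**Theorem 5.2.** *Let $T$ satisfy (i)–(iii). The response function $\bar T_n$ of $Q_n$ satisfies*
$$\int_0^b\big(\bar T_n-T\big)^2\,\frac{\bar F}{T^+}\,dy\le\frac{4\Theta}{n}.\tag{5.2}$$
*The sequence $(Q_n)$ has a weak limit point, and every such limit point is a discipline with response function exactly $T$.*

*Proof.* See Appendix A. ∎

### 5.2 Several classes

Suppose now that there are finitely many classes $d$, with arrival rates $\lambda_d>0$ and sizes $S_d$. The second moments are finite and the total load is less than one. The class of a job is observed on arrival, and (D2) is required given the class.

Each class has its own response function $T_d$ on $[0,b_d)$. We attach the index $d$ to quantities formed with the law of $S_d$.

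**Theorem 5.3.** *A family $(T_d)$ is feasible if and only if each $T_d$ satisfies (i) and, for all admissible sets $A_d\subseteq[0,b_d)$ with initial intervals $[0,v_{0,d})$,*
$$\sum_d\lambda_dL^d_{A_d}(T_d)\ \ge\ \frac{\sum_d\lambda_dM^d_{A_d}}{1-\sum_d\lambda_dm_d(v_{0,d})},\tag{5.3}$$
*with equality when $A_d=[0,b_d)$ for all $d$.*

*Proof.* See Appendix A. ∎

## 6 Numerical example

We now compare the criterion with the classic constraints. Let $S$ be exponential with mean one, and let $\lambda=1/2$. Then $\sigma=\Theta=2$ and
$$\sigma(v)=\frac2{1+e^{-v}},\qquad M(v)=1-(1+v)e^{-v}.$$
Write $s=\sigma(1)\approx1.462$. Suppose that jobs of size at most one are to have slowdown $\alpha\in[1,2]$, and consider
$$R_\alpha(x)=\begin{cases}\alpha x,&x\le1,\\ 2x+J,&x>1,\end{cases}\qquad J=(2-\alpha)\,e\,M(1).$$
The constant $J$ is chosen so that (2.1) holds. For $v_0=v$, the term $j=0$ of (4.1) equals
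$$(\alpha-\sigma(v))M(v)\quad\text{if } v\le1,\qquad\qquad e^{-v}\big(\sigma(v)M(v)-J\big)\quad\text{if } v>1.\tag{6.1}$$
Taking $v=1$ shows that $\alpha\ge s$ is necessary.

Conversely, let $\alpha\ge s$. Then $J=(s-e(\alpha-s))M(1)\le sM(1)$, so (6.1) is non-negative. The other terms of (4.1) are non-negative because $R_\alpha(y)-\sigma(v)y$ is non-decreasing for $y>v$. Hence $R_\alpha$ is feasible exactly when $\alpha\ge s$.

The classic constraints also accept the infeasible value $\alpha=1.3$:

- The function $R_{1.3}(x)-x$ is non-decreasing.
- The lower bound in (2.2) is at most $1.27x$ on $[0,1]$, since $M(x)\le x/e$. It is at most $x+1$ everywhere.
- The upper bound is at least $x+1$. For $x>1$ it exceeds $2x$ by $\sigma(x)(1-xe^{-x})>0.92$, while $J\approx0.50$.

In this example a set of order zero detects infeasibility. Small perturbations of $R_\alpha$ show that all orders are needed in general.

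**Proposition 6.1.** *For this queue and each $k\ge1$, there is an infeasible function that satisfies (i), (ii), and (4.1) for all admissible sets of order at most $k$.*

*Proof.* See Appendix A. ∎

## 7 Concluding remarks

We have characterized the response functions of size-blind disciplines in the M/G/1 queue by explicit linear conditions. Design problems with non-linear objectives or with side constraints on $T$ can therefore be posed directly in terms of $T$, and Theorem 5.2 turns any solution into a discipline.

Two questions remain. The first concerns $\mathbb E[S^2]=\infty$, where the conservation law carries no information and our limiting argument loses its integrable bound. The second concerns implementation. The approximating disciplines are explicit, but the exact one is obtained as a limit, and it would be useful to know which feasible functions are attained by simple parametric families.

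## Appendix A: Proofs

**Proof of Lemma 3.3.** The event $\{i\le N,\ t_i\le t\}$ is determined by the input other than $x_i$. By (D2), on its intersection with $\{a_i(t)<z\le x_i\}$ we may replace $f(x_i)$ by $\mathbb E[f(S)\mid S\ge z]$ under the expectation. Integrating over $t$ and summing over $i$ gives (3.2). In particular,
$$\mathbb E\Big[\sum_{i\le N}1_{(x_i\ge y)}\tau_i(z)\Big]=\sigma\bar F(y)T(z),\qquad z\le y<b.\tag{A.1}$$
On $\{x_i\ge y\}$, the function $z\mapsto\tau_i(z)-z$ is non-decreasing and left-continuous on $[0,y]$, and it vanishes at zero. Also $\mathbb E[\sum_{i\le N}1_{(x_i\ge y)}]=\sigma\bar F(y)$, by Wald's identity. The stated properties of $T$ follow from (A.1).

For (3.3), apply (3.2) with $z=k2^{-n}$ to the function $f1_{(z,z+2^{-n}]}$. Sum over $k$, and let $n\to\infty$ using monotone convergence. ∎

**Proof of Proposition 4.1.** Define
$$V(t)=\sum_{i\le N}\sum_{j=0}^k1_{(t\ge t_i,\ a_i(t)\ge u_j)}\big(x_i\wedge v_j-a_i(t)\big)^+.$$
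When $a_i(t)\ge u_j$, the last factor equals $\int_{u_j}^{v_j}1_{(a_i(t)<y\le x_i)}dy$. Hence
$$\int_0^BV\,dt=\sum_{i\le N}\sum_j\int_{u_j}^{v_j}1_{(x_i\ge y)}\big(\tau_i(y)-\tau_i(u_j)\big)dy,$$
and (A.1) gives
$$\mathbb E\Big[\int_0^BV\,dt\Big]=\sigma L_A(T).\tag{A.2}$$
This is finite, because $V\le B$.

Put $s_{ij}=(x_i\wedge v_j-u_j)^+$. The process $V$ jumps up by $s_{i0}$ when job $i$ arrives, and by $s_{ij}$ when it reaches the age $u_j$, $j\ge1$. Between these finitely many times, $V$ decreases at rate at most one. Moreover, $V(0-)=V(B)=0$. The total continuous decrease of $V^2$ therefore equals the sum of its jumps, and so
$$2\int_0^BV\,dt\ \ge\ \sum_t\big(V(t)^2-V(t-)^2\big)\ \ge\ \sum_{i\le N}\sum_js_{ij}^2+2\sum_{i\ge2}V(t_i-)s_{i0}.\tag{A.3}$$

By Wald's identity, the first sum on the right has mean $2\sigma M_A$. For the second, consider the filtration generated by $a^t$ and the input up to time $t$. The process $V$ is adapted to it, and by (D1) the marked arrival process is Poisson with respect to it. Since $\mathbb E[s_{i0}]=m(v_0)$, the compensation formula yields
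$$\mathbb E\Big[\sum_{i\ge2}V(t_i-)s_{i0}\Big]=\lambda m(v_0)\,\mathbb E\Big[\int_0^BV\,dt\Big].$$
Thus $L_A(T)\ge M_A+\lambda m(v_0)L_A(T)$, which is the claimed inequality.

If $A=[0,b)$, then $V$ is the total workload, and both inequalities in (A.3) are equalities.

Finally, let $A=A(r)$ for a multilevel rule. Whenever $V>0$, a job with age in $A$ is served, so $V$ decreases at rate one. A job reaches $u_j$, $j\ge1$, only by being served at ages outside $A$, and then $V(t-)=0$. Such a time almost surely differs from all arrival times, since given the earlier input there are only finitely many such times, while the next arrival time has a density. Hence (A.3) again holds with equality. ∎

**Proof of Lemma 4.3.** Let $0\le v<x<b$ and $A=[0,v)\cup[x,b)$. Put $\mu=m(b)-m(x)>0$. By (ii), $L_A(T)\le\Theta-T(x)\mu$. As $v\uparrow x$, we have $M_A\to M(b)-x\mu$ and $\sigma_A\to\sigma(x)$. Hence (iii) gives
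$$T(x)\mu\le(\sigma-\sigma(x))M(b)+\sigma(x)x\mu.$$
The claim follows from $\sigma-\sigma(x)=\lambda\mu\,\sigma\,\sigma(x)$. ∎

**Proof of Corollary 4.4.** Necessity is contained in Theorem 4.2. For sufficiency, note that $T$ is continuous, so that (i) and (ii) hold.

For $0<v<b$, the function $H_v(y)=T(y)-\sigma(v)y$ is convex and vanishes at zero. Since $\int_0^v\bar FH_v\,dy\ge0$, it is non-negative at some point of $(0,v]$. It is therefore non-decreasing on $[v,b)$. If $v_0>0$, every term of (4.1) is thus non-negative. If $v_0=0$, use any $v\in(0,u_1)$ and the inequality $\sigma(0)\le\sigma(v)$. ∎

**Proof of Lemma 5.1.** Let $U$ satisfy (i)–(iii), and let $dU$ be the measure that gives mass $U(y)-U(z)$ to $[z,y)$. Put $C(z)=\int_z^bc\bar F\,dy$. For admissible $A$, put $w_A(z)=m(v_j)-m(z)$ on $[u_j,v_j)$ and $w_A=0$ outside $A$. By Tonelli's theorem,
$$\int_0^bc\,\bar F\,U\,dy=\int C\,dU,\qquad L_A(U)=\int w_A\,dU.$$
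Define $\widehat C(z)=\int_0^\infty w_{A(r)}(z)\,dr$. The equality case of Proposition 4.1 for $T'$, together with (iii) for $T$, gives
$$\int\widehat C\,dT'=\int_0^\infty\sigma_{A(r)}M_{A(r)}\,dr\le\int\widehat C\,dT.\tag{A.4}$$
It remains to compare $\widehat C$ with $C$.

We first show that they agree on the grid. Fix $l<n$, and let
$$\psi(r)=\min_{l\le k\le n}\Big(C(g_k)+r\big(m(g_k)-m(g_l)\big)\Big),\qquad r\ge0.$$
This function is continuous and piecewise linear. It satisfies $\psi(0)=0$, and $\psi(r)=C(g_l)$ for $r\ge G_l$.

By (5.1), some index larger than $k$ gives a strictly smaller value than $k$ in this minimum if and only if $G_k>r$. The minimum is therefore attained at the first index $k(r)\ge l$ such that $k(r)=n$ or $G_{k(r)}\le r$. Consequently,
$$\psi'(r)=m(g_{k(r)})-m(g_l)=w_{A(r)}(g_l)$$
for all but finitely many $r$. Integration gives $\widehat C(g_l)=C(g_l)$.

For $z\in[g_l,g_{l+1})$, we have $w_{A(r)}(z)=w_{A(r)}(g_l)-1_{(r<G_l)}(m(z)-m(g_l))$. Hence
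$$\widehat C(z)-C(z)=\int_{g_l}^z(c-G_l)\bar F\,dy,$$
where $|c-G_l|\le\bar c$. For $l\le n-2$, the modulus is at most $\bar c\,(g_{l+1}-g_l)$. For $l=n-1$, the integral over the whole cell vanishes by (5.1), so the modulus is at most $\bar c\,(m(b)-m(z))$. By Lemma 4.3,
$$\int|\widehat C-C|\,dU\le\bar c\,\Delta.$$
Apply this to $U=T$ and $U=T'$, and combine it with (A.4). ∎

**Proof of Theorem 5.2.** *The rate.* We work in $L^2([0,b),(\bar F/T^+)\,dy)$. Both $T_{n+1}$ and $T$ satisfy (2.1), so the constant $n+1$ in $c$ contributes nothing to the integral in Lemma 5.1. The lemma gives
$$\langle D_n,T_{n+1}-T\rangle\le2(2n+1)\Delta\le\Theta.$$
Since $|T_{n+1}-T|\le T^+$, we also have
$$\|T_{n+1}-T\|^2\le\int_0^b\bar F\,(T_{n+1}+T)\,dy=2\Theta.$$
Thus $\|D_{n+1}\|^2\le\|D_n\|^2+4\Theta$, and (5.2) follows from $\bar T_n-T=D_n/n$. By the Cauchy–Schwarz inequality,
$$\int_0^b\bar F\,|\bar T_n-T|\,dy\to0.\tag{A.5}$$

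*Existence of a limit.* The input space is Polish, all $Q_n$ have the same input marginal, and $\mathcal A$ is compact. The sequence is therefore tight, and by Prokhorov's theorem [3] it has a limit point. Let $Q_n\to Q$ along a subsequence. Then $Q$ has the same input marginal, and
$$\mathbb E_{Q_n}[H]\to\mathbb E_Q[H]\tag{A.6}$$
whenever $H(\omega,a)$ is measurable in $\omega$, continuous in $a$, and bounded in modulus by an integrable function of $\omega$.

This is the stable convergence of [7]. To see it, regard $\omega\mapsto H(\omega,\cdot)$ as an integrable map into the separable Banach space $C(\mathcal A)$, and approximate it in $L^1$ by bounded continuous maps. The approximation error is uniform in $n$, because the input marginal is fixed.

*The limit is a discipline.* For fixed $i$ and $t$, the amount by which a condition in (3.1) fails is a function $H$ of the above kind. It has mean zero under each $Q_n$, and hence under $Q$. Using rational $t$ and continuity, we see that $a$ is $Q$-almost surely a schedule.

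In what follows, $f$ and $h$ are bounded and measurable, and $\Phi$ is continuous. Property (D1) is equivalent to the identities
$$\mathbb E\big[(f-\mathbb E[f])\,h\,\Phi(a^t)\big]=0,$$
where $f$ depends on the input after time $t$ and $h$ on the input up to time $t$.

Property (D2) is equivalent to the identities
$$\mathbb E\Big[1_{(x_i\ge z)}\big(f(x_i)-\mathbb E[f(S)\mid S\ge z]\big)\,h\,\Phi(a^t)\,\chi(a_i(t))\Big]=0,$$
where $h$ depends on the input other than $x_i$, and $\chi$ is continuous and vanishes on $[z,\infty)$. Indeed, one recovers (D2) by letting $\chi\uparrow1_{[0,z)}$.

Both families of identities pass to the limit by (A.6), so $Q$ is a discipline.

*Its response function is $T$.* Let $T_Q$ be the response function of $Q$. For $0<v<b$, the function
$$H=\sum_{i\le N}\int_{t_i}^B\big(x_i\wedge v-a_i(t)\big)^+dt$$
is continuous in $a$ and at most $B^2$. Apply (A.2) with $A=[0,v)$ to $Q_n$ and to $Q$. Together with (A.5) and (A.6), this gives
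$$\int_0^v\bar F\,T_Q\,dy=\lim\int_0^v\bar F\,\bar T_n\,dy=\int_0^v\bar F\,T\,dy.$$
Since $\bar F>0$ on $[0,b)$, the functions $T_Q$ and $T$ agree almost everywhere. Both are left-continuous and vanish at zero, so they agree everywhere. ∎

**Proof of Theorem 5.3.** Include the classes in the input, and put
$$\lambda=\sum_d\lambda_d,\qquad p_d=\frac{\lambda_d}{\lambda},\qquad \sigma=\Big(1-\sum_d\lambda_d\mathbb E[S_d]\Big)^{-1},\qquad \Theta=\frac\sigma2\sum_dp_d\mathbb E[S_d^2].$$
Lemma 3.3 holds for sums over the jobs of class $d$, with $\sigma p_d$ in place of $\sigma$.

For necessity, define $V$ using $A_d$ for the jobs of class $d$. Then
$$\mathbb E\Big[\int_0^B V\,dt\Big]=\sigma\sum_dp_dL^d_{A_d}(T_d).$$
The sum of squares in (A.3) has mean $2\sigma\sum_dp_dM^d_{A_d}$, and $\lambda\mathbb E[s_{i0}]=\sum_d\lambda_dm_d(v_{0,d})$. This gives (5.3). The equality cases are unchanged, where a multilevel rule now has one grid per class and compares the numbers of the cells across classes.

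For sufficiency, fix a class $d$. Take $A_d=[0,v)\cup[x,b_d)$, take the full set of ages for all other classes, and let $v\uparrow x$. The computation in Lemma 4.3 gives $T_d(x)\le\sigma\cdot(x+\lambda\Theta)=T^+(x)$.

Given costs $(c_d)$, form the indices (5.1) and the functions $\widehat C_d$ separately in each class. The comparison of $\widehat C_d$ with $C_d$ involves only class $d$. By (5.3) and its equality cases, (A.4) holds after averaging over the classes with weights $p_d$. Hence Lemma 5.1 holds for this average, with $\Delta$ the largest grid error.

The proof of Theorem 5.2 now applies with the squared norm $\sum_dp_d\int D_d^2\,\bar F_d/T^+\,dy$. In its last step, restrict the sum defining $H$ to one class at a time. ∎

**Proof of Proposition 6.1.** Put
$$n=5000k,\qquad \ell=1/n,\qquad \eta=0.1,\qquad \varepsilon=100k\ell^2\eta,\qquad \alpha=s+\varepsilon.$$
Split $(2,3]$ into the intervals $I_i=(q_i-\ell,q_i]$, where $q_i=2+i\ell$ and $1\le i\le n$. Let $h_i$ vanish outside $I_i$, be affine on $I_i$ with slope $s-\eta-2$, and satisfy $\int\bar Fh_i\,dy=0$. Then $h_i$ is first positive and then negative on $I_i$, so
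$$\int_0^v\bar Fh_i\,dy\ge0\qquad\text{for all }v.\tag{A.7}$$
The function $T=R_\alpha+\sum_ih_i$ has positive slopes and upward jumps. It satisfies (i) and (ii).

*The function is infeasible.* Take $v_0=1$ and the $n$ intervals $[q_i-\ell/2,q_i)$. The left-hand side of (4.1) is at most
$$\varepsilon M(1)-\frac{n\eta e^{-3}\ell^2}{8}<k\eta\ell^2(27-31)<0.$$

*The inequalities of order at most $k$ hold.* Consider an admissible set of order at most $k$, and put $\delta=(\sigma(v_0)-s+\eta)^+$.

By (A.7), the term $j=0$ of (4.1) is at least (6.1). Likewise, a term whose endpoint $u_j$ lies outside $(2,3]$ is at least the corresponding term for $R_\alpha$. These terms are all non-negative, by Section 6.

Suppose that $u_j\in I_i$. Then $v_0<3$, so $2-\sigma(v_0)>0.09$ and $\delta<1$. By (A.7), the perturbations other than $h_i$ contribute non-negatively to this term. The function $R_\alpha+h_i$ has slope $s-\eta$ on $I_i$, jumps upwards after $q_i$, and then has slope $2$. For this function, the expression in parentheses in (4.1) is therefore at least
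$$0.09\,(y-q_i)^+-\delta\ell.$$
Hence the term is at least
$$-e^{-2}\Big(\delta\ell^2+\frac{\delta^2\ell^2}{0.18}\Big)\ge-\delta\ell^2.$$

It remains to show that (6.1) is at least $k\delta\ell^2$ when $v_0<3$ and $\delta>0$. In that case $v_0>0.75$, so $M(v_0)>0.17$. If $v_0\le1$, then (6.1) is at least $0.17\varepsilon$. If $v_0>1$, it is at least $e^{-3}M(1)(\sigma(v_0)-s+\varepsilon)$. In both cases it is at least
$$0.01\big((\sigma(v_0)-s)^++\varepsilon\big)\ \ge\ k\ell^2\big((\sigma(v_0)-s)^++\eta\big)\ \ge\ k\delta\ell^2.\qquad∎$$
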